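\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\prob}{\ensuremath{\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}}}

\title{A $(1+\eps)$-Approximation in Time $2^{\tilde{\Oh}(1/\eps)}+\Oh(n)$\\
for Preemptive Scheduling with Batch Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem \prob, $n$ preemptible jobs are grouped into classes, and each of $m$ identical machines must run a setup before it starts working on a class. The objective is the makespan. Deppert, Fischer and Jansen obtained the ratio $4/3+\eps$ in time $\Oh(n^2\log(1/\eps))$.

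We give a deterministic $(1+\eps)$-approximation with run time $2^{\Oh(\eps^{-1}\log^4(1/\eps))}+\Oh(n)$. We also show that run time $2^{o(1/\eps)}n^{\Oh(1)}$ is impossible under the Exponential Time Hypothesis. The dependence on $n$ is therefore optimal, and the exponent is optimal up to a polylogarithmic factor. For classes of a single job, the scheme replaces a doubly exponential dependence on $1/\eps$.

The main structural result is that, at an additive cost of $8\delta$, every batch whose position in time matters can be aligned to a grid of width $\delta$. This leads to a multiple-choice integer program with $\tilde{\Oh}(1/\eps)$ rows. We solve it with an exponent that is nearly linear in the number of rows.
\end{abstract}

\section{Introduction}

This work determines, up to logarithmic factors in the exponent, how much time is needed to approximate \prob\ to a given accuracy. An instance has $m$ identical machines and $n$ jobs, partitioned into classes $C_1,\dots,C_c$. Job $j$ has an integer processing time $p_j>0$, and class $i$ has an integer setup time $s_i\ge 0$. A job may be cut into finitely many pieces of real length. These may run on different machines, but never simultaneously. A machine does one thing at a time. It can process class $i$ only if its most recent setup was an uninterrupted setup of length $s_i$ for that class. We write $\OPT$ for the optimal makespan.

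\subsection{Related Work}

Monma and Potts introduced the problem and showed that it is NP-hard~\cite{MP89}. They later achieved the ratio $2-1/(\lfloor m/2\rfloor+1)$ in linear time~\cite{MP93}. Deppert and Jansen~\cite{DJ19} reached $3/2$ in time $\Oh(n\log n)$. Our starting point is the work of Deppert, Fischer and Jansen~\cite{DFJ25}, who reached $4/3+\eps$ in time $\Oh(n^2\log(1/\eps))$ and asked for an (E)PTAS.

For classes of a single job, Schuurman and Woeginger~\cite{SW99} obtained $4/3+\eps$. Jansen, Klein, Maack and Rau~\cite{JKMR22} gave an EPTAS for this case with run time $2^{2^{\Oh(\eps^{-1}\log(1/\eps))}}n^{\Oh(1)}$. For the classical problem $\mathrm{P}\,\|\,C_{\max}$, Chen, Jansen and Zhang~\cite{CJZ14} showed that the Exponential Time Hypothesis (ETH) excludes run time $2^{\Oh((1/\eps)^{1-\gamma})}+n^{\Oh(1)}$ for every $\gamma>0$.

Our algorithm solves an integer program in which one vector is chosen from each of many sets. For $d$ rows and entries bounded by $\Delta$, algorithms for combinatorial $n$-fold programs give the parameter dependence $(d\Delta)^{\Oh(d^2)}$~\cite{KKM17}. With $q$ distinct sets one can also achieve $(qd\Delta)^{\Oh(d)}$~\cite{JOS26}. Neither bound suffices here, since our $q$ is exponential. For programs with bounded variables, the quadratic exponent was studied by Rohwedder and W\k{e}grzycki~\cite{RW24}. It has recently been overcome: building on work of Chen, Mao and Zhang, Jansen and Schumacher obtained $2^{\Oh(d\log^2d)}\Delta^{\Oh(d)}$, as reported in~\cite{CMZ26}. That covers sets of two vectors. We need sets of any size, and include a proof for them.

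\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance of \prob\ and $\eps\in(0,1/2]$, computes a schedule of makespan at most $(1+\eps)\OPT$ in time
\[
2^{\Oh(\eps^{-1}\log^4(1/\eps))}+\Oh(n).
\]
\end{theorem}

The hidden constants are absolute, and the time includes writing down the schedule. Arithmetic on numbers of the size of the input data, including rounding, has unit cost. Every fixed ratio above $1$, in particular exactly $4/3$, is thus attainable in linear time.

\begin{theorem}\label{thm:lower}
Unless ETH fails, \prob\ has no $(1+\eps)$-approximation with run time $2^{o(1/\eps)}n^{\Oh(1)}$. This holds even if every class has at most three jobs.
\end{theorem}

\noindent\textbf{Organization of this work.}
Section~\ref{sec:prelim} restates the problem in terms of tracks, and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:mc} solves the integer programs and can be read independently. Section~\ref{sec:structure} contains the structural results. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:algo} and~\ref{sec:lower}, and Section~\ref{sec:concl} states what remains open.

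\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Let $P(C_i)=\sum_{j\in C_i}p_j$. We assume $m\le n$, since otherwise one machine per job is optimal. The number
\[
T_0=\max\Big\{\max_{i}\max_{j\in C_i}(s_i+p_j),\ \frac1m\sum_i\big(s_i+P(C_i)\big)\Big\}
\]
satisfies $T_0\le\OPT\le3T_0$. For the upper bound, line up all classes, each preceded by its setup. Give machine $q$ the jobs that start in $[(q-1)T_0,qT_0)$, the setups between them, and one initial setup. Except in Section~\ref{sec:lower}, we scale time so that $3T_0=1$. Hence $1/3\le\OPT\le1$.

Time intervals are half-open. A finite family of intervals can be distributed to $m$ machines without overlap if and only if no point lies in more than $m$ of them. A list of nonnegative numbers \emph{dominates} another if, for every $k$, its $k$ largest entries sum to at least the $k$ largest entries of the other. Lists are padded with zeros as needed. Domination is preserved if an entry of the first list is increased, or if two of its entries are replaced by their sum.

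\subsection{Tracks}

\begin{definition}[Track, Layout]
A \emph{batch} of class $i$ is an interval $[a,b)$ with $b-a\ge s_i$. Its \emph{processing part} is $[a+s_i,b)$. A \emph{track} is a set of pairwise disjoint batches of one class. Its \emph{length} is the total length of their processing parts. A \emph{layout} with horizon $T$ is a collection of tracks in $[0,T)$ such that no point lies in more than $m$ batches, and the track lengths of each class dominate its processing times.
\end{definition}

The next two lemmas show that layouts and schedules are interchangeable.

\begin{lemma}\label{lem:tolayout}
If there is a schedule of makespan at most $T$, there is a layout with horizon $T$ and at most $n$ tracks.
\end{lemma}

\begin{proof}
Each setup starts a batch, which ends with the last piece that uses this setup. Fix a class $i$, and let $f(t)$ be the number of its processing parts that contain $t$. The $k$ largest jobs of the class have total length at most $\int\min\{k,f(t)\}\,dt$. So the measures of the sets $\{f\ge k\}$, for $k=1,\dots,|C_i|$, dominate the jobs.

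Use the maximal intervals of $\{f\ge k\}$ as the processing parts of track $k$, and put a setup directly before each. At any time, at most as many new processing parts start as old ones did. Thus the number of batches containing a point does not increase. Finally, replace overlapping batches of one track by their union. This neither shortens the track nor increases that number.
\end{proof}

The converse uses the composite processors of Gonzalez and Sahni~\cite{GS78}.

\begin{lemma}\label{lem:toschedule}
Consider a layout whose batches are assigned to machines. The jobs of each class can be scheduled in its processing parts. If jobs and tracks are sorted by length, and each track is sorted by time, this takes time linear in the number of jobs and batches.
\end{lemma}

\begin{proof}
View a track as a list of machine intervals that are disjoint in time, and pad with empty tracks. One track, initially a longest one, is \emph{current}. Let $p$ be the length of the largest unscheduled job. Call a track \emph{long} if its length is at least $p$, and \emph{short} otherwise. By domination there are $a\ge1$ long tracks.

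Take a long track and a longest short track such that one of the two, $X$, is current. Call the other $X'$. By continuity there is a time $t$ such that $X$ before $t$ and $X'$ after $t$ have total length $p$. Schedule the job there. The remainder, $X'$ before $t$ and $X$ after $t$, becomes the current track. It is at least as long as every remaining short track. As $p$ never increases, in the next step it is again long or a longest short track.

Domination is preserved. For $k<a$, use $k$ of the remaining long tracks. For $k\ge a$, the $k+1$ longest old tracks have turned into $k$ tracks and lost exactly $p$.

To find $t$, sweep from the left. The track $X'$ is an original one and is swept in this role only once. The swept part of $X$ is consumed. Each step cuts at most two intervals, so the total time is linear.
\end{proof}

\section{Technical Overview}\label{sec:overview}

A track with one batch can be moved freely in time. Only tracks with several batches need positions. Rounding all their endpoints to multiples of $\delta$ looks too expensive, since a machine can hold many of them. However, machines and tracks can be assumed to form a forest. After delaying each machine slightly, consecutive batches of a track either merge or are far apart. Each track can then pass its rounding error to a child machine. So $\Oh(1/\delta)$ time cells suffice, where $\delta=\Theta(\eps)$.

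After rounding, the classes compete for only $d=\tilde{\Oh}(1/\eps)$ resources, mainly the cells and the slots of each rounded size. Each class chooses a vector of resource demands from its own set.

To solve this program, we repeatedly turn a choice at distance $D$ from a solution into a list of choices, one of which is at distance $D^{3/4}$ from a solution. We try to fix the sets to single vectors one by one, and repair the sum using the others. The repair can fail for three reasons. A needed difference vector may be rare, there may be a hidden congruence, or the target may be close to the boundary of the convex relaxation. Each failure occurs only $\tilde{\Oh}(d)$ times along a branch. The third requires guessing a part of the boundary, and these guesses are paid for by a discrete volume that shrinks accordingly.

\section{An Exact Algorithm for Multiple-Choice Programs}\label{sec:mc}

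A \emph{multiple-choice program} consists of nonempty sets $V_1,\dots,V_N\subseteq\{-\Delta,\dots,\Delta\}^d$ and a target $b\in\Z^d$ with $\|b\|_\infty\le N\Delta$. A \emph{choice} is a tuple $x\in V_1\times\dots\times V_N$. It is a \emph{solution} if $\sigma(x):=\sum_ix_i$ equals $b$. The \emph{distance} of two choices is the number of indices at which they differ. Notation in this section is local to it, and we assume $d,N\ge2$ and $\Delta\le d^{\Oh(1)}$.

\begin{proposition}\label{prop:mc}
Suppose the program is given as $d^{\Oh(d)}$ sets with multiplicities. In deterministic time $2^{\Oh(d\log^3d)}(\log N)^{\Oh(1)}$ one can find a solution, given by multiplicities, or decide that none exists.
\end{proposition}

We use three classical results. The dual $\Lambda^*$ of a lattice $\Lambda$ consists of the vectors in the span of $\Lambda$ that have integer inner product with all of $\Lambda$.
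\begin{itemize}
\item \emph{Steinitz lemma}~\cite{GS80}. Vectors in $\mathbb{R}^d$ of norm at most $1$ and with sum $0$ can be ordered so that all partial sums have norm at most $d$.
\item \emph{Transference}~\cite{B93}. If $\Lambda$ has rank $q\ge1$ and a shortest nonzero vector of $\Lambda^*$ has Euclidean length $\lambda$, then $\Lambda$ contains $q$ linearly independent vectors of length at most $q/\lambda$.
\item \emph{Shortest vectors}~\cite{K87}. A shortest nonzero vector of a rational lattice of rank $q$ can be computed in time $q^{\Oh(q)}$ times a polynomial in the input length.
\end{itemize}

A sequence of vectors is \emph{dissociated} if no nontrivial combination with coefficients in $\{-1,0,1\}$ vanishes. Its subset sums are then distinct. So a dissociated sequence of length $\ell$ in $\{-2\Delta,\dots,2\Delta\}^{d+1}$ satisfies $2^\ell\le(4\ell\Delta+1)^{d+1}$, which gives $\ell=\Oh(d\log d)$. Fix an integer $\kappa=d^{\Oh(1)}$ with $\kappa\ge\max\{1000,2\Delta,4(d+1)\}$ such that always $\ell<\kappa/4$. Put $J=\lceil2\log_2\kappa\rceil$.

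\begin{lemma}\label{lem:contract}
Let $\kappa^{40J}\le D\le N\le d^{\Oh(d)}$, and let $x^0$ be a choice. In time $2^{\Oh(d\log^2d)}$ one can compute a list of choices with the following property. If a solution is within distance $D$ of $x^0$, then some solution is within distance $D^{3/4}$ of a listed choice.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mc}]
We first reduce $N$ by the proximity argument of Eisenbrand and Weismantel~\cite{EW20}. Consider the linear relaxation with a variable for each element of each listed set. If it is infeasible, we stop. Otherwise a vertex has at most $2d$ fractional variables. Rounding them, while keeping the multiplicity of each set, gives a choice $x^0$ with $\|\sigma(x^0)-b\|_\infty\le2d\Delta$.

Let $x$ be a solution closest to $x^0$. No nonempty subfamily of the nonzero differences $x_i-x^0_i$ sums to zero. Apply the Steinitz lemma to these differences minus their mean. In the resulting order, the partial sums of the differences are distinct and have maximum norm at most $6d\Delta$. So the distance is at most $M=(12d\Delta+1)^d$. Indices with the same pair $(V_i,x^0_i)$ are interchangeable. We keep at most $M$ of them for each pair and fix the others to $x_i^0$. Now $N\le d^{\Oh(d)}$.

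Start with $D=N$ and the list $\{x^0\}$. Apply Lemma~\ref{lem:contract} to every listed choice, replace $D$ by $D^{3/4}$, and repeat until $D<\kappa^{40J}$. This takes $\Oh(\log\log N)=\Oh(\log d)$ rounds and leaves $2^{\Oh(d\log^3d)}$ choices. Around each of them, search for a solution by dynamic programming over $i=1,\dots,N$. The state is the partial sum of the differences to that choice, restricted to maximum norm at most $2\Delta D$. There are $2^{\Oh(d\log^2d)}$ states.
\end{proof}

The rest of this section proves Lemma~\ref{lem:contract}. Append to each $v\in V_i$ a coordinate that is $0$ if $v=x^0_i$ and $1$ otherwise. Try every integer in $[0,D]$ as its target, and write $d$ for the new dimension. Every solution is now within distance $D$ of $x^0$. Put
\[
g=\lceil\sqrt D\rceil,\qquad S_j=\kappa^{7j+4}g,\qquad r=\kappa S_J,\qquad R=\kappa^5r .
\]
Then $R=\kappa^{7J+10}g\le D^{3/4}$ and $3\kappa R\le D$.

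\subsection{The Search Tree}

A node of the tree has nonempty subsets of the original sets, again written $V_i$. Their elements carry $t$ additional rational coordinates. The first $d$ coordinates form the \emph{base part}. Index $i$ is \emph{live} if $|V_i|>1$. A \emph{flip} is a difference of two elements of one set $V_i$. Define
\[
U=\{\text{all flips}\},\qquad Q=\conv U,\qquad \Gamma=\text{integer span of }U,\qquad Z=\sum_i\conv V_i .
\]
Both $U$ and $Q$ are symmetric and contain $0$. The node also has a \emph{grid} $G=\sigma(z)+g\Gamma$ for one of its choices $z$, a finite set $Y\subseteq G$, and a counter $h$. We write $h*Y$ for the $h$-fold sumset $Y+\dots+Y$.

The root has the original sets, $t=0$, $h=\kappa$ and $Y=G\cap(b+2\kappa RQ)$. The counter drops by one along every edge. Nodes with $Y=\emptyset$ are discarded. Lemma~\ref{lem:depth} will show that $d+t\le\kappa/2$ and $h\ge\kappa/4$, and that every node has the following property.
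\begin{itemize}
\item[(F)] If a sum of at most $g/\kappa^3$ flips has base part zero, then it is zero.
\end{itemize}

Rounding the coefficients in a basis chosen from $U$ shows that every point of $Z$ lies in $G+\kappa gQ$. This allows the following operation. Given nonempty sets $V_i'\subseteq V_i$ and a set $C\subseteq Y$, pick a grid $G'$ for the sets $V_i'$. As $\Gamma'\subseteq\Gamma$, there is $\tau\in\kappa gQ$ with $G'+\tau\subseteq G$. The \emph{restriction to $(V',C)$} is the child with sets $V_i'$, grid $G'$ and $Y'=G'\cap(C-\tau)$.

A node with $U=\{0\}$ is a leaf, and we list the base part of its only choice. At any other node, take a maximal dissociated subset $B$ of $U$ and view it as a matrix. By (F), $|B|<\kappa/4$ and $|B|=\Oh(d\log d)$. By maximality, every flip $a$ equals $Bw_a$ for some $w_a\in\{-1,0,1\}^B$, with $w_0=0$. Let $\Lambda=\{z\in\Z^B:Bz=0\}$.

\medskip\noindent\textbf{Case 1: there is $e\in\Lambda^*$ with $0<\|e\|_2<\kappa/g$.}
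The node has one child, its \emph{lift}. Fix $v_i\in V_i$ for each $i$, taking the element with base part $x^0_i$ if it is still present. Append the coordinate $e\cdot w_{v-v_i}$ to every $v\in V_i$. Define $G'$ from the same choice as $G$. Let $Y'$ consist of the points of $G'$ that project into $Y$ and whose new coordinate lies in $[-2D,2D]$. In the language of additive combinatorics, the new coordinate is a Freiman homomorphism.

\medskip\noindent\textbf{Case 2: there is no such $e$.}
By transference, the real kernel of $B$ has a basis of integer vectors of length at most $g$. Fix one element of each set. For $i=0,\dots,N$, let $V^i$ be the system in which the first $i$ sets are reduced to these elements. Let $Z=Z_0\supseteq Z_1\supseteq\dots$ be the corresponding polytopes. The symbols $U$ and $Q$ keep referring to the node itself.

A \emph{move} consists of at most $\kappa$ distinct indices, each with a start element and a different end element. Its \emph{vector} is the sum of the end elements minus the sum of the start elements. For each $i$ and each $a\in U\setminus\{0\}$, greedily collect a maximal family of index-disjoint moves in $V^i$ with vector $a$. Let $i^*\le N$ be the first $i$ at which one such family has fewer than $\kappa^3r$ moves. In $V^{i^*}$, reduce the fewer than $\kappa^4r$ sets used by this family to singletons. The restriction to this system, with $C=Y$, is the \emph{deletion child}.

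The other children come from caps. Call $y\in Y$ \emph{shallow at $i$}, for $i<i^*$, if $y\in Z_i+h\kappa gQ$ and some linear function $\pi$ satisfies
\[
\max_U\pi=1\qquad\text{and}\qquad\max_{Z_i}\pi-\pi(y)\le S_0 .
\]
For each shallow point $y$, fix the smallest such index $i(y)$ and a function $\pi_y$ for it. Define
\[
\loss_y(z)=\max_{Z_{i(y)}}\pi_y-\pi_y(z),\qquad
C_j(y)=\{z\in Y\cap(Z_{i(y)}+h\kappa gQ):\loss_y(z)\le S_j\}.
\]
Choose $j(y)\in\{0,\dots,J\}$ such that
\begin{equation}\label{eq:scale}
|(h-1)*C_{j(y)+1}(y)|^2\le2\,|h*Y|\cdot|(h-1)*C_{j(y)}(y)| .
\end{equation}
Lemma~\ref{lem:size} shows that this is possible. Say that $y$ \emph{covers} $z$ if $\loss_y(z)\le2\kappa S_{j(y)}$. Every shallow point covers itself. Scan the shallow points by nondecreasing $i(y)$, and \emph{select} each one that no previously selected point covers.

For a selected $y$, keep in each set of $V^{i(y)}$ the elements whose $\pi_y$-value is within $S_{j(y)}/r$ of the maximum over that set. The restriction to this system, with $C=C_{j(y)+1}(y)$, is the \emph{cap child} of $y$. All its flips $a$ satisfy
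\begin{equation}\label{eq:light}
|\pi_y(a)|\le S_{j(y)}/r\le1/\kappa .
\end{equation}

\subsection{The Size of the Tree}

The next two lemmas apply inductively to the part of the tree built so far. They thereby also show that the construction is well defined.

\begin{lemma}\label{lem:depth}
Every node satisfies \textup{(F)} and $D^t\le\kappa^{12d}$. The tree has depth $\Oh(d\log d)$, and every node has $d+t\le\kappa/2$ and $h\ge\kappa/4$.
\end{lemma}

\begin{proof}
\emph{Property (F).} It holds at the root and survives restrictions. In a lift, a flip $a$ receives the coordinate $e\cdot\omega$ for an integer vector $\omega$ with $B\omega=a$ and $\|\omega\|_2\le2\sqrt{|B|}\le\sqrt\kappa$. If the old coordinates of a sum of flips vanish, their vectors $\omega$ sum to an element of $\Lambda$. So the new coordinate of this sum is an integer. With at most $g/\kappa^3$ flips, its absolute value is below $1$, so it is zero. The same reasoning, applied to $\omega$ minus a unit vector, shows that $a\in B$ receives the coordinate $e_a$.

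\emph{Lifts.} We use a pigeonhole argument as in Siegel's lemma. Consider the first $t\le d$ lifts on a path, with data $B_l,e_l$. Put $u_l=e_l/\|e_l\|_2$, and let $\varphi_l$ be the $l$-th new coordinate divided by $\|e_l\|_2$. Then $|\varphi_l|\le\sqrt\kappa$ on all flips from then on.

For each multiple $\alpha$ of $\kappa^3$ in $[0,g/\kappa^5]$, round $\alpha u_l$ to a nearest integer vector. Use it as the coefficient vector of a combination $\gamma_l(\alpha)$ of the flips in $B_l$. This is a sum of at most $\sqrt\kappa\,\alpha$ flips. Since $B_lu_l=0$, the following quantities are at most $\kappa^2/8$ in absolute value for $\gamma_l(\alpha)$: every base coordinate, every $\varphi_{l'}$ with $l'<l$, and $\varphi_l-\alpha$. In particular, the base part of $\sum_l\gamma_l(\alpha_l)$ takes at most $\kappa^{3d}$ values.

Suppose two different tuples $(\alpha_l)$ give the same base part, and let $l$ be the first position where they differ. Their difference is a sum of at most $g/\kappa^3$ flips of the node created by lift $l$. On this sum, $|\varphi_l|\ge\kappa^3-2t\kappa^2/8>0$, which contradicts (F). Hence $(g/\kappa^8)^t\le\kappa^{3d}$. As $g/\kappa^8\ge D^{1/4}$, we get $D^t\le\kappa^{12d}$. This forces $t<d$, so the assumption $t\le d$ was no restriction.

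\emph{Cap edges.} For each cap edge on a path, take a flip $a$ of the parent with $\pi_y(a)=1$ as a witness. Suppose the base parts of at most $\kappa$ witnesses satisfy a relation with coefficients $\pm1$. By (F), it holds in all coordinates of the node of its earliest witness. Applying the function $\pi_y$ of that edge contradicts~\eqref{eq:light}.

\emph{Deletion edges.} Take the vector $a$ of the small family as the witness. By maximality, the child has no move with vector $a$. In particular, every set that had the flip $a$ has become a singleton. So the witnesses on a path are flips of distinct indices. A relation as above would express its earliest witness as the vector of a move in the corresponding child, which is impossible.

For either kind of edge, any at most $\kappa$ witnesses therefore have dissociated base parts. So a path has fewer than $\kappa/4$, and only $\Oh(d\log d)$, edges of each kind. Together with $t<d\le\kappa/4$, this proves the lemma.
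\end{proof}

The following count is a discrete form of a cap-covering argument from convex geometry, compare~\cite{BL88}. The size of a sumset plays the role of volume.

\begin{lemma}\label{lem:size}
An index satisfying~\eqref{eq:scale} always exists. The tree has $2^{\Oh(d\log^2d)}$ nodes and can be built in time $2^{\Oh(d\log^2d)}$.
\end{lemma}

\begin{proof}
At the root, $h*Y$ lies in a translate of $g\Z^d$ and in a cube of side $4\kappa^3R$. So $|h*Y|\le\kappa^{(7J+14)d}$ there. A restriction does not increase this quantity. A lift multiplies it by at most $4\kappa D+1\le D^2$, because points of the new sumset with the same projection differ by an integer in the last coordinate. By Lemma~\ref{lem:depth}, every node has
\[
|h*Y|\le\kappa^{(7J+38)d}\le2^{\kappa^2}.
\]
For a shallow point $y$, put $f_j=1+\log_2\big(|h*Y|/|(h-1)*C_j(y)|\big)$. Since $y\in C_j(y)\subseteq Y$, we have $1\le f_j\le1+\kappa^2$. If~\eqref{eq:scale} fails for $j$, then $f_j>2f_{j+1}$. As $2^{J+1}\ge2\kappa^2$, it cannot fail for all $j\le J$.

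We claim that the sets $A_y=y+(h-1)*C_{j(y)}(y)\subseteq h*Y$ are pairwise disjoint for selected points $y$. Let $y'$ be selected before $y$, and put $S=S_{j(y')}$. The total of $\loss_{y'}$ over $h$ points depends only on their sum. On $A_{y'}$, this total is at most $hS$. On the other hand, $Z_{i(y)}\subseteq Z_{i(y')}$ gives $\loss_{y'}\ge-h\kappa g\ge-S$ on $C_{j(y)}(y)$. Also $\loss_{y'}(y)>2\kappa S$, since $y$ was not covered. So on $A_y$ the total exceeds $2\kappa S-(h-1)S>hS$. This proves the claim.

Give each node the weight $|h*Y|^2D^{-4t}$. A lift or a deletion child weighs at most as much as its parent. By the claim and~\eqref{eq:scale}, all cap children together weigh at most twice as much as their parent. So the total weight grows by a factor of at most $3$ per level. Every node weighs at least $\kappa^{-48d}$, and the depth is $\Oh(d\log d)$. This bounds the number of nodes.

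For the run time, note that $e$ is found by a shortest vector computation in rank $\Oh(d\log d)$. A move with a given vector is found by dynamic programming over the indices, with $\kappa^{\Oh(d)}$ states; by (F), base parts suffice for this. Shallowness is tested by one linear program for each flip $a$ that could satisfy $\pi(a)=1$. Sumsets are listed explicitly. Everything else is linear programming or integer linear algebra. By Cramer's rule, a lift multiplies the bit length of the coordinates by at most $\kappa^{\Oh(1)}$. So all numbers have $\kappa^{\Oh(d)}$ bits.
\end{proof}

\subsection{Following a Solution down the Tree}

Call a node \emph{good} if there are a solution $x$ of the program, an index set $E$, and a choice $\tilde x$ of the node such that the following hold.
\begin{itemize}
\item[(G1)] Outside $E$, the base part of $\tilde x$ agrees with $x$.
\item[(G2)] $|E|\le(\kappa-h)\kappa^4r$, and at most $(\kappa-h)\cdot3\kappa r$ indices of $E$ are live.
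\item[(G3)] $Y\supseteq G\cap(Z+h\kappa gQ)\cap(\sigma(\tilde x)+2hRQ)$.
\end{itemize}
A good node has $Y\neq\emptyset$, since $\sigma(\tilde x)\in G+\kappa gQ$. If a solution exists, the root is good with $E=\emptyset$. The choice of a good leaf is within distance $|E|\le R\le D^{3/4}$ of a solution. The next lemma therefore completes the proof of Lemma~\ref{lem:contract}.

\begin{lemma}\label{lem:good}
Every good node with $U\neq\{0\}$ has a good child.
\end{lemma}

\begin{proof}
In Case~1, keep $x$, $E$ and $\tilde x$. The choice $\tilde x$ differs from $x^0$ at no more than $D+R$ indices, and the new coordinate of a flip is at most $1$ in absolute value. So every point required by (G3) in the child has a new coordinate of absolute value at most $D+R+2\kappa R\le2D$. It also projects into $Y$, and hence lies in $Y'$.

Consider Case~2. Outside $E$, identify the entries of $x$ with the corresponding elements of the node. We try to make these entries lie in $V^i$, for $i=0,1,\dots,i^*$ in turn. In doing so we change neither the entries in $E$ nor the sum $\sum_{l\notin E}x_l$, taken in all $d+t$ coordinates. Thus $x$ remains a solution.

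\smallskip\noindent\emph{One step.}
Suppose we have reached $i<i^*$. If $i+1\in E$, there is nothing to do. Otherwise pick, for every $a\in B$, exactly $2\kappa g$ moves in $V^i$ with vector $a$. We require all picked moves to be index-disjoint and to avoid $E\cup\{i+1\}$. They can be picked greedily. Indeed, each $a$ has $\kappa^3r$ disjoint moves, and at most $3\kappa^2r+\kappa^3g<\kappa^3r$ live indices are ever forbidden.

Let $F$ consist of $i+1$ and the indices of the picked moves, so that $|F|\le\kappa^3g$. Let $H$ be the set of indices outside $E\cup F$. Define $\bar x$ on $F$ as follows. Index $i+1$ takes its fixed element. For each $a$, half of the moves take their start elements and half take their end elements. By switching moves, we can later add $Bz$ to the sum for any integer vector $z$ with $\|z\|_\infty\le\kappa g$. Put
\[
c=\sum_{l\notin E}x_l-\sum_{l\in F}\bar x_l .
\]

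Suppose first that $c\in\sum_{l\in H}\conv V^i_l$. A basic solution of this system is fractional at no more than $d+t$ indices. Rounding it extends $\bar x$ to $H$, with a residual $c-\sum_{l\in H}\bar x_l$ in $\kappa Q$. So the residual equals $B\lambda$ for a real vector $\lambda$ with $\|\lambda\|_\infty\le\kappa$. It is also a sum of flips, so it equals $Bz$ for an integer vector $z$. Write $z-\lambda$ in the short basis of the kernel of $B$, round the coefficients, and subtract the resulting kernel vector from $z$. Afterwards $\|z\|_\infty\le\kappa+\kappa g/4\le\kappa g$. Switching moves now removes the residual, and we have reached $i+1$.

Otherwise some linear function $\pi$ satisfies $\pi(c)>\sum_{l\in H}\max_{V^i_l}\pi$. This means
\[
0\le\sum_{l\in H}\Big(\max_{V^i_l}\pi-\pi(x_l)\Big)<\sum_{l\in F}\pi(x_l-\bar x_l).
\]
So $\pi$ does not vanish on $U$, and we scale it to $\max_U\pi=1$. Let $\hat x$ agree with $x$ outside $E$ and take $\pi$-maximal elements of $V^i$ on $E$. Then $\max_{Z_i}\pi-\pi(\sigma(\hat x))\le2|F|\le2\kappa^3g$. Take $y\in G\cap(\sigma(\hat x)+\kappa gQ)$. Since $\sigma(\hat x)-\sigma(\tilde x)\in RQ$, condition (G3) gives $y\in Y$. Thus $y$ is shallow at $i$, and we stop.

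\smallskip\noindent\emph{The child.}
If we reach $i^*$, we take the deletion child. We add to $E$ the at most $\kappa^4r$ indices of the small family. None of them is live in the child. Let $\tilde x'$ be any choice of the child that agrees with $x$ outside the new $E$.

If we stop at $i<i^*$, then $y$ is covered by a selected point $y'$ with $i(y')\le i(y)\le i$. We take the cap child of $y'$ and put $S=S_{j(y')}$. The tuple $\hat x$ is a choice of $V^{i(y')}$, and
\[
\loss_{y'}(\sigma(\hat x))\le2\kappa S+\kappa g\le3\kappa S .
\]
Each entry of $\hat x$ that the child removes contributes more than $S/r$ to this loss. So there are at most $3\kappa r$ such entries. Add their indices to $E$, and replace them by $\pi_{y'}$-maximal elements to obtain $\tilde x'$. The loss does not increase.

In both cases (G1) and (G2) hold. Moreover, $\sigma(\tilde x')-\sigma(\tilde x)$ is a sum of one flip per index of the new $E$, so it lies in $RQ$. Let $z$ be a point required by (G3) in the child. Since $Q'\subseteq Q$ and $\tau\in\kappa gQ$,
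\[
z+\tau\in G\cap(Z'+h\kappa gQ)\cap(\sigma(\tilde x)+2hRQ)\subseteq Y .
\]
For the deletion child, this shows $z\in Y'$. For the cap child we have $Z'\subseteq Z_{i(y')}$, and~\eqref{eq:light} gives
\[
\loss_{y'}(z+\tau)\le3\kappa S+2\kappa R\cdot S/r+\kappa g\le\kappa^7S=S_{j(y')+1}.
\]
Hence $z+\tau\in C_{j(y')+1}(y')$, and again $z\in Y'$.
\end{proof}

\section{Structural Insights on General Instances}\label{sec:structure}

We return to scheduling. From now on, $\delta=1/\lceil100/\eps\rceil$.

\subsection{Aligning Tracks with Multiple Batches}

The proof below exchanges the tails of two machines, in the spirit of the swapping argument of Schuurman and Woeginger~\cite{SW99}. Charging errors to children in a forest goes back to Lenstra, Shmoys and Tardos~\cite{LST90}. The delays in Step~2 let us do this charging without making the batches of a track overlap.

\begin{lemma}\label{lem:align}
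If there is a schedule of makespan at most $T$, there is a layout with horizon $T+8\delta$, at most $n$ tracks and at most $2n$ batches in which the following holds. In every track with more than one batch, all batches start and end at multiples of $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a forest.}
By Lemma~\ref{lem:tolayout}, there is a layout with horizon $T$ and at most $n$ tracks. Take one with the fewest batches. No processing part is empty. No two batches of a track touch, since they could be merged. Assign the batches to machines, and form the bipartite multigraph of machines and tracks with one edge per batch.

Suppose it has a cycle. Alternately lengthen and shorten the batches of the cycle by $x\ge0$. This preserves all track lengths. Each machine on the cycle has one batch of either kind. On it, move the two endpoints that face each other, and all batches between them, by $x$ in the appropriate direction. Increase $x$ until a processing part becomes empty or two batches of a track touch. Either event saves a batch, a contradiction. So the graph is a forest and has at most $n+m\le2n$ edges.

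\smallskip\noindent\emph{Step 2: large gaps.}
Root every tree at a machine. We delay the entire content of each machine $M$ by some $\theta_M\in[0,4\delta]$. The aim is that every gap between consecutive batches of a track becomes $0$ or at least $4\delta$.

Consider a gap $\beta>0$, with the earlier batch on $M$ and the later one on $M'$. It becomes $\beta+\theta_{M'}-\theta_M$. Either delay can be chosen to suit the other.
\begin{itemize}
\item Given $\theta_M$, put $\theta_{M'}=4\delta$ if $\beta\ge\theta_M$, and $\theta_{M'}=\theta_M-\beta$ otherwise.
\item Given $\theta_{M'}$, put $\theta_M=0$ if $\beta+\theta_{M'}\ge4\delta$, and $\theta_M=\beta+\theta_{M'}$ otherwise.
\end{itemize}
Give the roots delay $0$ and proceed downwards. In each track, start at the batch on its parent machine and work outwards in both directions of time. The other batches lie on distinct child machines, so each delay is chosen once.

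If two batches of a track now touch at time $t$, exchange the contents of their machines after $t$, and merge the two batches. No other batch moves in time. The graph remains a forest. Indeed, after removing the two machines, their other edges lead to pairwise distinct components, none of which contains this track. The exchange only redistributes these edges. After all such merges, every gap is at least $4\delta$ and the horizon is $T+4\delta$.

\smallskip\noindent\emph{Step 3: rounding.}
Root the new forest at machines again. Each non-root machine has one batch $[a,b)$ of its parent track. Replace it by
\[
\big[\delta\lceil a/\delta\rceil,\ \delta\lceil b/\delta\rceil+3\delta\big),
\]
and delay the later batches of that machine by $4\delta$. The replaced batch gains at least $2\delta$.

Next, consider a track with several batches. Only its batch on the parent machine may still be unaligned. Shrink it to the largest aligned interval inside it, and delete it if no processing time remains. The track loses at most $2\delta$, and it has gained at least this much on a child machine.

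In this step no start moves to the left, and no end moves to the right by more than $4\delta$. So the batches of each track stay disjoint, and the horizon is $T+8\delta$.
\end{proof}

\subsection{Constructing a Rounded Instance}

Let $q_0=\delta^4$, and let $q_{e+1}$ be the largest multiple of $\delta^5$ that is at most $(1+\delta)q_e$. Let $\cP$ consist of these numbers up to the first one that is at least $2$. Consecutive ratios lie in $[1+\delta/2,1+\delta]$, so $|\cP|=\Theta(\delta^{-1}\log\delta^{-1})$. Put $\nu=4\delta^{-5}$.

A class of the input is \emph{tiny} if $s_i+P(C_i)\le2\delta^2$. The \emph{rounded instance} keeps the tiny classes and changes each other class as follows.
\begin{itemize}
\item[(R1)] Glue the jobs shorter than $\delta^4$ into bundles of length in $[\delta^4,2\delta^4)$. At most one shorter bundle is left over; pad it to $\delta^4$. Treat each bundle as a job.
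\item[(R2)] Round every processing time up to $\cP$.
\item[(R3)] While more than $\nu$ jobs have the same length, split off $\nu$ of them as a new class with the same setup time.
\item[(R4)] Round the setup times up to multiples of $\delta^4$.
\end{itemize}
The resulting classes are called \emph{ordinary}. A schedule for the rounded instance yields one for the input with no larger makespan. The \emph{type} of an ordinary class consists of its setup time and its number of jobs of each length. There are $\delta^{-\Oh(|\cP|)}$ types.

\begin{definition}[Plan]
Divide $[0,Kw)$ into $K$ \emph{cells} of width $w$. A \emph{plan} consists of at most $n$ \emph{boxes}, which are unions of consecutive cells, and of tracks whose lengths dominate the jobs in each class. A track is pinned or loose. The batches of a \emph{pinned} track are unions of consecutive cells. A \emph{loose} track is a single batch without a position. Its \emph{size} is its length plus the setup time, and it is labelled \emph{rigid} or \emph{sand}. We require:
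\begin{itemize}
\item[(P1)] Every cell lies in at most $m$ of the boxes and pinned batches. There are at most $2n$ pinned batches.
\item[(P2)] The rigid tracks can be distributed to the boxes without overfilling any box.
\item[(P3)] The total size of all loose tracks is at most the total length of the boxes. Every sand track has size at most $3\delta^2$.
\end{itemize}
A plan for the rounded instance is \emph{normal} if it also satisfies:
\begin{itemize}
\item[(N1)] Each tiny class has just one track, which is sand and has size $s_i+P(C_i)$.
\item[(N2)] Each ordinary class has at most as many tracks as jobs. Its loose tracks have sizes in $\cP$. Its track lengths, rounded down to $\cP\cup\{0\}$, still dominate its jobs.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:plan}
The rounded instance has a normal plan with $K=\lfloor\OPT/\delta\rfloor+9$ cells of width $w=\delta(1+8\delta)$.
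\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:align} to the input with $T=(K-8)\delta$, and assign the batches to machines. Make the tracks with one batch loose and the others pinned. Label a loose track as sand if its size is at most $\delta^2$. On each machine, every maximal interval of $[0,K\delta)$ that is free of pinned batches and contains a loose track becomes a box. This is a plan of width $\delta$ for the input.

Replace the tracks of each tiny class as prescribed by (N1). If they were all loose, their total size does not increase. Otherwise turn one pinned batch of the class into a box, whose length is at least $\delta\ge2\delta^2$. Each box can be charged to a different original track, so there are at most $n$ boxes. The tracks of tiny classes do not change again.

To \emph{stretch} the plan, multiply the cells, the boxes and all other batches by $1+\delta$, keeping the setup times fixed. A track gains $\delta$ times the total length of its batches. In particular, its length grows by a factor of at least $1+\delta$. We stretch seven times below. The horizon always stays below $2$.

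\smallskip\noindent\emph{Short tracks (one stretch).}
While a class has at least two sand tracks and one of them has length below $\delta^3$, merge the two shortest, adding their lengths. The total size does not increase, and sand sizes stay below $\delta^2+3\delta^3\le2\delta^2$. Now stretch, so that every pinned or rigid track gains at least $\delta^3$. Suppose the merging left a sand track of length below $\delta^3$. It is the only sand track of its class. As the class is not tiny, it also has a pinned or rigid track, whose gain allows us to delete the short one. Now all tracks outside tiny classes have length at least $\delta^3$.

\smallskip\noindent\emph{Steps (R1) and (R2) (two stretches).}
One stretch adds at least $\delta^4$ to the total track length of a class, which pays for the padding. This gives the domination inequality for every $k$ that is at least the number of tracks. For smaller $k$, suppose the $k$ largest jobs are $k'$ original jobs and $k-k'$ bundles. The $k'$ longest tracks account for the original jobs. Each further track is at least as long as a bundle, since $\delta^3\ge2\delta^4$. A second stretch pays for (R2).

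\smallskip\noindent\emph{Step (R3) (one stretch).}
Suppose $\nu$ jobs of length $q$ are split off. Sort the tracks of the class by nonincreasing length and pad with zeros. Give the new class the first window of $\nu$ consecutive tracks whose total length is at most $\nu q$. The initial window has total length at least $\nu q$, and consecutive windows differ by at most $2$. So the chosen window has total length at least $\nu q-2\ge(1-\delta/2)\nu q$.

The remaining tracks dominate the remaining jobs. This is clear if the $k$ longest of them precede the window. Otherwise they form, together with the window, the $k+\nu$ longest old tracks. Their total length is then at least that of the $k$ largest remaining jobs plus $\nu q$, of which the window takes at most $\nu q$.

After all splits, stretch once. Each new class has at most $\nu$ tracks of total length at least $\nu q$, and these dominate its $\nu$ equal jobs. In every class, keep only the longest tracks, at most as many as there are jobs.

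\smallskip\noindent\emph{Step (R4) and condition (N2) (three stretches).}
Every batch of an ordinary class has length at least $\delta^3$, so one stretch pays for (R4). After another stretch, rounding a track length down to $\cP$ leaves at least its previous value. Finally, round the sizes of loose tracks up to $\cP$ and stretch everything else.

\smallskip
We have $(1+\delta)^7\le1+8\delta$. So sand sizes remain at most $3\delta^2$, and we can widen the cells, with the boxes and pinned batches, to exactly $w$.
\end{proof}

\section{The Approximation Algorithm}\label{sec:algo}

We now prove Theorem~\ref{thm:main}. The algorithm builds the rounded instance and counts the classes of each type. It finds the smallest $K\le1/\delta+9$ for which a normal plan of width $w=\delta(1+8\delta)$ exists. It then turns this plan into a schedule. By Lemma~\ref{lem:plan}, $K\delta\le\OPT+9\delta$.

\subsection{Finding a Normal Plan}

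Fix $K$, and let $A$ be the sum of $s_i+P(C_i)$ over the tiny classes. Each ordinary class chooses tracks that satisfy (N2) and the size bound for sand. Each of $n$ potential boxes is either absent, or chooses a union of consecutive cells and a multiset of \emph{slots} with sizes in $\cP$ that fits into it. A normal plan exists exactly if these decisions can be made so that
\begin{align*}
\#\{\text{boxes and pinned batches containing the cell}\}&\le m&&\text{for each cell},\\
\#\{\text{rigid tracks of size }q\}-\#\{\text{slots of size }q\}&\le0&&\text{for each }q\in\cP,\\
\delta^{-5}\big(\text{size of ordinary loose tracks}-\text{length of boxes}\big)&\le-\lceil A/\delta^5\rceil,\\
\#\{\text{pinned batches}\}&\le2n .
\end{align*}
There are $d=K+|\cP|+2=\Theta(\delta^{-1}\log\delta^{-1})$ rows. Each class and each box contributes an integer vector to the left-hand side, with entries of absolute value at most $\Delta=\delta^{-\Oh(1)}$.

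The set of possible vectors of a class depends only on its type. We compute it by dynamic programming, adding one track at a time. The state consists of the vector so far and the number of tracks of each rounded length. There are $d^{\Oh(d)}$ states and at most $3^K+2|\cP|$ possible tracks. We store one collection of tracks for each vector found. The vectors of a box are enumerated directly.

Let $b$ be the right-hand side. Adding $\|b\|_\infty+2n\Delta$ copies of the set $\{0,1\}^d$ as slack turns the inequalities into equations. The result is a multiple-choice program with $d^{\Oh(d)}$ distinct sets and $N\le n\delta^{-\Oh(1)}$. By Proposition~\ref{prop:mc} and the inequality $xy\le x^2+y^2$, solving it for all $K$ takes time
\[
2^{\Oh(d\log^3d)}(\log2n)^{\Oh(1)}\le2^{\Oh(\eps^{-1}\log^4(1/\eps))}+\Oh(n).
\]

\subsection{From a Plan to a Schedule}

Assign the boxes and pinned batches to machines, which is possible by (P1). Put the rigid tracks into their slots. Go through the boxes, and add sand tracks to each until its content reaches its length or no sand is left. By (P3), all sand is placed and no box overflows by more than $3\delta^2$.

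Multiply the time axis by $1+3\delta$, keeping the sizes of the loose tracks. Every box gains at least $3\delta^2$, so its tracks can be placed in it one after another. We now have a layout. Lemma~\ref{lem:toschedule} turns it into a schedule for the rounded instance, and hence for the input. Since $\OPT\ge1/3$, the makespan is at most
\[
(1+3\delta)Kw\le(1+3\delta)(1+8\delta)(1+27\delta)\OPT\le(1+\eps)\OPT .
\]

It remains to check that the work outside the integer program takes time $\Oh(n)+d^{\Oh(d)}$. A job is rounded by looking up $\lceil p_j/\delta^5\rceil$ in a table. The type of a class is an index into a table of size $d^{\Oh(d)}$, obtained by adding one precomputed number per job and one for the setup. The plan has $\Oh(n)$ boxes and batches, so it can be expanded from the stored collections in linear time. Machines are assigned by a sweep over the cells with a stack of free machines. Slots are filled by going through the distinct box vectors and the sizes, visiting a box only when it receives a track. For Lemma~\ref{lem:toschedule}, trim the ordinary tracks to their rounded lengths, and sort all ordinary tracks and jobs by one global bucket sort. The jobs of a tiny class or of a bundle are simply run one after another. This completes the proof of Theorem~\ref{thm:main}.

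\section{A Lower Bound on the Run Time}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the sparsification lemma~\cite{IPZ01}, ETH implies that 3-SAT cannot be solved in time $2^{o(\ell)}$, where $\ell$ is the number of variables plus clauses. Replace the occurrences of each variable by copies joined in a cycle of implications. This increases $\ell$ by a constant factor, and afterwards every literal occurs in at most two clauses.

\smallskip\noindent\emph{Construction.}
Number first the clauses and then the variables by $1,\dots,\ell$. Put $L=10\ell+3$, $s=2L$ and $T=8L$. Each literal becomes a class with setup time $s$. It has a job of length $20a$ for its variable $a$ and for each clause $a$ that contains it.

For each job of length $20a$, create two \emph{guards} of \emph{level} $a$. A guard of level $a$ has \emph{allowance} $u=10a$, with two exceptions. One guard of each variable has $u=10a+2$, and one guard of each clause has $u=10a-1$. A guard is a class with setup time $T-s-u-1/20$ and one job of length $1/20$. The number of machines equals the number of guards. Multiplying all times by $20$ makes them integers of size $\Oh(\ell)$, and $n=\Oh(\ell)$.

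\smallskip\noindent\emph{A satisfying assignment gives makespan $T$.}
Put each guard on its own machine, which leaves room for a batch of length $s+u$ at either end. Give each literal two machines of level $a$ for its job of length $20a$. For a variable, the machine of allowance $10a+2$ goes to its true literal. For a clause, the machine of allowance $10a-1$ goes to one of its true literals. Each pair of machines forms a track, with one batch starting at $0$ and the other ending at $T$. These batches are disjoint, as $2(s+u)\le T$. A true literal has surplus $2$ on its largest job and a deficit of at most $1$ on each of at most two others. So the tracks dominate the jobs, and Lemma~\ref{lem:toschedule} applies.

\smallskip\noindent\emph{Makespan at most $T'=T+1/10$ gives a satisfying assignment.}
A guard setup is longer than $T'/2$, so every machine runs exactly one. The machine inherits the level and allowance $u$ of this guard. Put $u'=u+3/20$. The remaining time on the machine is $s+u'<2s$. So it runs at most one batch of a literal, which we call its \emph{owner}. That batch lies before or after the guard setup. Its processing part is therefore contained in $[s,s+u')$ or in $[T'-u',T')$.

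Intervals of either form are nested. So any $k\le3$ jobs of a literal have total length at most the sum of the $2k$ largest allowances that it owns, plus $6\cdot3/20=0.9$.

We show by descending induction on $a$ that each literal with a job of length $20a$ owns exactly two machines of level $a$. These machines then exhaust the level. Suppose this job is the $k$-th largest of the literal. By induction the literal owns $2(k-1)$ machines of higher levels, whose allowances exceed its $k-1$ larger jobs by at most $2$ in total. If it owned at most one machine of level $a$, its next two allowances would sum to at most $(10a+2)+(10a-8)=20a-6$. Since $2-6+0.9<0$, its $k$ largest jobs would not fit. So each such literal owns at least two machines of level $a$, and by counting exactly two.

Set a literal to true if it owns the exceptional machine of its variable. Consider the owner of the exceptional machine of a clause. It occurs in that clause. If it were false, its allowances would sum to at most its total processing time minus $1$, which is impossible since $0.9<1$. So every clause is satisfied.

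A $(1+\eps)$-approximation with $\eps=1/(10T)=\Theta(1/\ell)$ therefore decides satisfiability. Run time $2^{o(1/\eps)}n^{\Oh(1)}$ would contradict ETH.
\end{proof}

\section{Conclusion}\label{sec:concl}

Under ETH, the best exponent of an approximation scheme for \prob\ is $\tilde\Theta(1/\eps)$, and it can be combined with an additive linear dependence on $n$. A factor of $\log^4(1/\eps)$ remains between our two bounds. One logarithm comes from the number of rounded sizes, and three come from Proposition~\ref{prop:mc}. We do not know whether time $2^{\Oh(1/\eps)}+\Oh(n)$ is possible. The constants in our scheme are very large, so the combinatorial algorithms of~\cite{DJ19,DFJ25} remain preferable in practice.

\end{document}
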